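\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\rel}[1]{\mathsf{#1}}
\newcommand{\csp}[1]{\textup{\textsc{CSP}}\ensuremath{(#1)}}
\newcommand{\mincsp}[1]{\textup{\textsc{MinCSP}}\ensuremath{(#1)}}
\newcommand{\wmincsp}[1]{\textup{\textsc{Weighted MinCSP}}\ensuremath{(#1)}}

\title{Parameterized Complexity of Weighted MinCSP\\ over Interval Constraint Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An interval constraint language is a finite set of relations on rational intervals, of any arity, that are first-order definable from the order of the endpoints. The Point Algebra, the subsets of Allen's Interval Algebra, and all equality and temporal languages are special cases. \wmincsp{\Gamma} asks for an assignment that breaks at most $k$ constraints of total weight at most $W$, with $k$ as the only parameter. We prove that this problem is fixed-parameter tractable or W[1]-hard for every interval constraint language $\Gamma$, and we describe the border. For the weighted problem, this completes the classification programme proposed by Osipov, Pilipczuk and Wahlstr\"om. One reduction to \textsc{Boolean MinCSP} solves all tractable cases. The lower bounds rest on a rigidity theorem: unless satisfiability is NP-hard, finitely many anchor intervals allow $\Gamma$ to express every endpoint comparison on which it depends.
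\end{abstract}

\section{Introduction}

Many graph separation problems ask for the fewest constraints whose removal makes a system satisfiable. If the constraints use relations from a fixed language $\Gamma$, this problem is called \mincsp{\Gamma}. Over the rationals, \mincsp{<} is \textsc{Directed Feedback Arc Set}, \mincsp{<,\leq} is its subset version, and \mincsp{=,\neq} is \textsc{Edge Multicut}. All three are fixed-parameter tractable (FPT) in the number of deleted constraints~\cite{chen,chitnis,bousquet,multicut}. Flow augmentation~\cite{fa1} extended these results to the weighted setting, in which the solution must also respect a budget that is not part of the parameter~\cite{kmpsw}.

The same technique has led to classifications of whole families of languages. Kim, Kratsch, Pilipczuk and Wahlstr\"om~\cite{fa3} treated Boolean languages, and Osipov and Wahlstr\"om~\cite{ow} treated equality languages. Dabrowski et al.~\cite{dab} classified the sets of basic interval relations. Osipov, Pilipczuk and Wahlstr\"om~\cite{opw} classified the subsets of the Point Algebra $\{<,\leq,=,\neq\}$, showing in particular that \textsc{Directed Symmetric Multicut} is W[1]-hard. They proposed temporal and interval languages as the next targets. Interval languages form the larger class, and each side of the subject presents an obstacle.

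\textbf{For constraint satisfaction,} the available dichotomies cover binary interval relations~\cite{kjj}, temporal languages~\cite{bk}, and expansions of certain sets of basic relations~\cite{bjmms}. Both~\cite{opw} and~\cite{dab} point to the lack of a satisfiability dichotomy for arbitrary interval languages. Such a language need not define the order of endpoints. It may be invariant under reflections or rotations, or be unable to tell left endpoints from right ones.

\textbf{For parameterized algorithms,} one deletion removes several endpoint comparisons at once. Deleting arcs in bundles is hard in general~\cite{mr09} and tractable when the bundles are suitably connected~\cite{fa3}. A classification has to decide which case applies for relations of every arity.

\subparagraph*{Our contributions.}
We classify the weighted problem for all interval languages.

\begin{theorem}\label{thm:main}
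For every interval constraint language $\Gamma$, \wmincsp{\Gamma} is fixed-parameter tractable or W[1]-hard. In the second case it is hard already for polynomially bounded weights.
\end{theorem}

Theorem~\ref{thm:criterion} gives the criterion. Roughly, one first shrinks the domain as far as $\Gamma$ permits. The problem is then tractable if every relation is a conjunction of comparisons, no relation contains two comparisons that can fail independently, and $\leq$ and $\neq$ never act on the same sort of coordinate. For example, one may combine the following constraints:
\begin{itemize}
\item $x_1,\dots,x_r$ have a common point;
\item all of $x_1,\dots,x_r$ precede all of $y_1,\dots,y_s$;
\item $\leq$ on left endpoints, and $=$ and $\neq$ on right endpoints.
\end{itemize}

Our lower bounds use weights, so we do not obtain a dichotomy for the unweighted problem. The algorithm applies to both versions.

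The proof does not use a satisfiability dichotomy for interval languages. Its main new ingredient is Proposition~\ref{prop:anchor}, which neutralizes the possible symmetries of $\Gamma$ without classifying them. Several other ingredients come from earlier work. Section~\ref{sec:frames} specializes model-complete cores~\cite{cores,mp} and canonical functions~\cite{bp} to intervals. The algorithm in Section~\ref{sec:alg} follows the scheme of~\cite{opw,kmpsw,dab}: compress, encode positions relative to terminals by Boolean variables, and break ties with a known solution. In Section~\ref{sec:hard}, the gadget for independent comparisons adapts \textsc{Paired Cut}~\cite{mr09,fa3}, and decomposability is meant in the spirit of Baker and Pixley~\cite{baker}.

\section{Preliminaries}

An \emph{interval} is a pair $x=[x^-,x^+]$ of rationals with $x^-<x^+$. Two intervals stand in exactly one of Allen's thirteen \emph{basic relations}~\cite{allen}. These are equality, the following six, and their converses:
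\[
\begin{array}{lll}
\rel p:\ x^+<y^-, & \rel m:\ x^+=y^-, & \rel o:\ x^-<y^-<x^+<y^+,\\
\rel d:\ y^-<x^-<x^+<y^+,\quad & \rel s:\ x^-=y^-,\ x^+<y^+,\quad & \rel f:\ y^-<x^-,\ x^+=y^+.
\end{array}
\]
An \emph{interval constraint language} is a finite set $\Gamma$ of relations on intervals in which membership depends only on the order type of the endpoints. A temporal language becomes an interval language by applying its relations to left endpoints.

An instance of \csp{\Gamma} consists of variables and constraints $R(x_1,\dots,x_r)$ with $R\in\Gamma$. A \emph{primitive positive (pp) formula} is a conjunction of constraints and equalities in which some variables are existentially quantified.

\begin{center}
\fbox{\parbox{0.95\textwidth}{
\wmincsp{\Gamma}\\[3pt]
\textsc{Instance:} An instance of \csp{\Gamma}, positive integer weights on its constraints, and integers $k,W$.\\
\textsc{Parameter:} $k$.\\
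\textsc{Question:} Does some assignment break at most $k$ constraints, of total weight at most $W$?}}
\end{center}

A constraint of weight above $W$ is \emph{crisp}, and the others are \emph{soft}. We close $\Gamma$ under identification of arguments, which does not change the problem. We may then assume that no constraint repeats a variable.

\section{Frames and the Tractability Criterion}\label{sec:frames}

\paragraph*{Shrinking the domain}
Let $B$ be a converse-closed set of basic relations other than equality. A \emph{$B$-configuration} is a finite set of intervals in which any two distinct members are related by a member of $B$. Write $\bar a\to\bar b$ if every pp-formula true of $\bar a$ is true of $\bar b$. We say that $B$ \emph{suffices} if every tuple has an arrow to a tuple from a $B$-configuration. Fix a smallest sufficient $B$. From now on, a \emph{configuration} is a $B$-configuration.

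\begin{lemma}\label{lem:frame}
The configurations are the finite substructures of a countable homogeneous structure $\D$, the \emph{frame} of $\Gamma$. It is one of the following.
\begin{itemize}
\item A single point, or the \emph{line} $(\Q,<)$.
\item The \emph{lexicographic frame} $\Q^2$. Here $x\ll y$ means $x_1<y_1$, and $x\prec y$ means $x_1=y_1$ and $x_2<y_2$. The elements with first coordinate $x_1$ form the \emph{class} $[x]$.
\item A \emph{two-dimensional frame}. Up to converses, $B$ consists of $\rel o,\rel d$ and a subset of $\{\rel s,\rel f,\rel p\}$, or of all six relations.
\end{itemize}
Let $G$ be the automorphism group of $(\D;\Gamma)$. Then:
\begin{enumerate}[(i)]
\item Any assignment can be replaced by an assignment into $\D$ that breaks no additional constraint.
\item The $G$-orbit of any tuple of distinct elements is pp-definable without equality.
\item For each configuration $F$ there is a configuration $F'$ such that every orbit-preserving map on $F'$ acts on some copy of $F$ by a permutation of $B$. This permutation permutes the nontrivial equivalence relations of $\D$, namely having the same class, left endpoint or right endpoint.
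\end{enumerate}
\end{lemma}
\begin{proof}
There are finitely many order types of each length, so one pp-formula defines $\{\bar b:\bar a\to\bar b\}$. Quantifying a variable in such a formula shows that $\bar a\to\bar b$ extends to $\bar ac\to\bar bd$ for every $c$. Call $\bar a$ \emph{maximal} if $\bar a\to\bar b$ implies $\bar b\to\bar a$. By the extension property, subtuples of maximal tuples are maximal.

The set of all intervals with endpoints in $\{1,\dots,N\}$ has an arrow to a maximal tuple from a configuration. By Ramsey's theorem, on a large subset of the endpoints, the basic relation between two images depends only on the relation between the originals. Letting $N$ grow, we obtain a map $h$ on basic relations such that every $\bar a$ has an arrow to a maximal tuple $h(\bar a)$ with the correspondingly transformed relations. Replace $h$ by an idempotent power. Its image suffices, so it consists of $B$ and equality. Hence $h$ fixes all configurations, and they are all maximal.

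To determine $B$, consider the two weak orders that compare intervals by the left, respectively right, endpoints of their $h$-images. Each is trivial or lexicographic, with a \emph{leading} endpoint read upwards or downwards. Indeed, $\rel p$ and $\rel m$ lie in $\rel o\circ\rel o$, so they compare like $\rel o$. If the order ties $\rel s$ or $\rel f$, it depends on at most one endpoint. Otherwise it is strictly monotone in each endpoint, which decides one of $\rel o$ and $\rel d$. The other cannot be a tie, and it determines the leading endpoint.

Suppose that only one endpoint leads, say the left one, or that none does. We claim that all five relations with $x^-<y^-$ have the same image. This is clear unless their images lie in $\{\rel p,\rel m,\rel o\}$ or its converse. In the first of these symmetric cases, let $x^-<y^-<z^-$. If $(x,z)$ is not mapped to $\rel p$, then $(y,z)$ is mapped to $\rel o$. Each of the five relations occurs as $(x,z)$ with $y\,\rel d^{-1}z$, and as $(y,z)$ with $x\,\rel d^{-1}z$. So all five images are $\rel p$, or all are $\rel o$. Thus $h$ factors through the lexicographic frame, and we obtain that frame, a line or a point.

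Suppose that the two orders have different leading endpoints. Idempotence forces each endpoint to lead its own order upwards, so $h(\rel d)=\rel d$. Pairs in $\rel o$, $\rel s$ or $\rel f$ contain a common interval, and therefore so do their images. This gives $h(\rel o)=\rel o$. If $h(\rel m)=\rel m$, then $h$ also fixes $\rel s$, $\rel f$ and $\rel p$, since they arise from compositions of $\rel m$ and $\rel m^{-1}$. This proves the list.

A two-dimensional $\D$ is built as follows. Left and right endpoints range over two disjoint dense sets. If $\rel m\in B$, both range over $\Q$ instead, and if $\rel p\notin B$, they range over the negative and the positive rationals. If $\rel s\notin B$, each left endpoint belongs to exactly one interval, chosen generically, and similarly for $\rel f$. Homogeneity follows by back-and-forth.

The map $h$ gives (i). On $\D$, the relation $\to$ is symmetric and has the extension property, so its classes are the $G$-orbits. This gives (ii). For (iii), apply the Ramsey argument to the given map composed with $h$. The resulting map on $B$ is onto, by minimality of $B$.
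\end{proof}

A two-dimensional frame is \emph{planar} if $\rel p\notin B$ and \emph{interleaved} otherwise. It is \emph{full} if $\rel m\in B$. If $\D$ is a point, a constant assignment is optimal, so we exclude this case.

\paragraph*{Ports and sorts}
An element has one or two \emph{ports}. On the line, its port is the element itself. In the lexicographic frame, it has a \emph{class port} and a \emph{point port}. In a two-dimensional frame, its ports are its endpoints. Each kind of port is a \emph{sort}, except that in the full frame both endpoints form one sort. Point ports are compared lexicographically, and each determines its class.

A sort of a two-dimensional frame is \emph{tied} if distinct elements can share a value of that sort. The class sort is also tied. A sort is \emph{symmetric} if permuting its values preserves all orbits. For the class sort we permute classes while keeping the order inside each, and for the point sort we permute inside one class. We apply this notion only to the line, the lexicographic frame, and tied sorts of planar frames. All remaining sorts are \emph{ordered}.

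The \emph{type} of a pair of distinct elements is their basic relation, except that in a symmetric sort we record only whether the values are equal. Let $\Gamma^+$ be $\Gamma$ together with all types. \emph{Definable} will mean pp-definable over $\Gamma^+$ without equality. The sort of the line and the point sort are called tied if equality is definable.

The comparisons $<$ in an ordered sort, $=$ in a tied sort, and $\neq$ in a symmetric sort are definable, with the other ports unconstrained. For point ports we mean comparisons within one class. This follows by composing types. For example, $x^-<y^-$ is $\rel o\circ\rel d^{-1}$, $x^+<y^+$ is $\rel d\circ\rel o$, and $x^-=y^-$ is $\rel s\circ\rel s^{-1}$. By attaching equalities, any projection of a definable relation onto two ports of a tied sort becomes a definable comparison. A tied sort is \emph{flagged} if $\neq$ is definable in it.

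If equality is not definable, every satisfiable instance has an injective solution. To see this, take the pairs of variables in turn and add a type that keeps the instance satisfiable. In this case only injective assignments into $\D$ are \emph{admissible}. Otherwise all assignments into $\D$ are. Some optimal assignment is always admissible, and \emph{tuple} will mean admissible tuple.

Let $P$ be a set of at least two ports of the arguments of a relation $R$, with at most one port per argument in the lexicographic frame. An assignment to $P$ is \emph{consistent} if its restriction to any two ports extends to a tuple of $R$. We call $R$ \emph{decomposable} if, for every $P$, every consistent assignment extends to a tuple of $R$.

\paragraph*{Regions and crossings}
A finite set of elements, called \emph{terminals}, determines the following \emph{regions} for a port. Let $t$ be a value of a terminal, taken from the sort of the port unless the frame is interleaved.
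\begin{itemize}
\item If the sort of the port is ordered, $(t,\infty)$ and $[t,\infty)$ are regions.
\item If it is flagged and $t$ belongs to it, $\{t\}$ is a region.
\end{itemize}
In the lexicographic frame we view all regions as subsets of $\D$. If the class sort is flagged, we intersect each point-port half-line with the class of its endpoint $t$. In every frame, any two regions for the same sort are nested or disjoint, and in the lexicographic frame this holds for all regions. A \emph{literal} says that a port lies inside, or outside, a region.

A \emph{crossing} of $R$ consists of literals $\ell_1,\dots,\ell_4$ on its arguments, for some set of terminals, such that:
\begin{itemize}
\item some tuple satisfies all four literals;
\item no tuple of $R$ satisfies $\ell_1\wedge\ell_2$, and none satisfies $\ell_3\wedge\ell_4$;
\item for all $i\in\{1,2\}$ and $j\in\{3,4\}$, some tuple of $R$ satisfies $\ell_i\wedge\ell_j$.
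\end{itemize}
On the ordered line, $x<y\wedge z<w$ has a crossing, whereas $\max(x,z)<\min(y,w)$ has none.

\begin{theorem}\label{thm:criterion}
\wmincsp{\Gamma} is fixed-parameter tractable if the following conditions hold, and W[1]-hard otherwise.
\begin{enumerate}[(A)]
\item If $\D$ is two-dimensional and has an untied sort, then equality is not definable.
\item Every relation of $\Gamma$ is decomposable.
\item The comparison $\leq$ is not definable in any flagged sort.
\item If $\D$ is lexicographic, then, possibly after reversing the order inside all classes, every definable binary relation that contains $\ll$ and some pair from one class also contains $\prec$.
\item No relation of $\Gamma$ has a crossing.
\end{enumerate}
\end{theorem}

In the lexicographic frame, condition (E) refers to the orientation given by (D).

\section{FPT Algorithm for the Tractable Languages}\label{sec:alg}

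Throughout this section we assume (A)--(E). By (A), distinct variables never share a value of an untied sort in an admissible assignment.

\paragraph*{Compression and branching}
Constraints whose relation has no admissible tuple are deleted and charged to the budgets. By iterative compression~\cite[Chapter~4]{book}, run first with unit weights, we may assume that we know at most $k+1$ constraints whose removal leaves a satisfiable instance. Their $O(k)$ variables are the terminals. We guess the order type of the terminals in an optimal admissible assignment. This decides which of the $k+1$ constraints are broken, so we remove them all and update the budgets.

The remaining instance has an admissible satisfying assignment $\gamma$, which we use only in the analysis. We seek a cheap assignment that gives the terminals the guessed types.

\paragraph*{The Boolean tool}
The \emph{Gaifman graph} of a 2-CNF formula joins two variables if they occur in a common clause. It is \emph{$2K_2$-free} if any two vertex-disjoint edges are connected by an edge. We use the following result in the form stated in~\cite{opw}.

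\begin{theorem}[{\cite[Theorem~1.2]{fa3}}]\label{thm:boolean}
Weighted Boolean \textsc{MinCSP}, with each constraint given by a 2-CNF formula on at most $b$ variables whose Gaifman graph is $2K_2$-free, is FPT in $k+b$.
\end{theorem}

\paragraph*{The reduction}
Create a Boolean variable for each port of each variable and each of its regions. For every variable, add as crisp constraints all 2-clauses on its Boolean variables that hold for all elements of $\D$. Fix the Boolean variables of the terminals according to the guess.

For a constraint with relation $R$, consider all 2-clauses on the Boolean variables of its scope that hold for every tuple of $R$. A \emph{label} for $R$ is the set of those clauses that are violated by one particular tuple. Once a label is chosen, its clauses form one soft Boolean constraint with the original weight, and each remaining clause is crisp.

The number of labels is bounded by a function of $k$. We colour the constraints by a perfect hash family with $k$ colours~\cite{nss}, and try every choice of a label for each colour and each relation. In one of these FPT-many branches, every constraint broken by the optimal assignment receives the label of its actual tuple. Each soft Boolean constraint has $O(k)$ variables.

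\begin{lemma}\label{lem:2k2}
The Gaifman graph of every label is $2K_2$-free.
\end{lemma}
\begin{proof}
Let $\neg\ell_1\vee\neg\ell_2$ and $\neg\ell_3\vee\neg\ell_4$ be clauses of the label on disjoint variables. The tuple defining the label satisfies all four literals. By (E), some clause $\neg\ell_i\vee\neg\ell_j$ with $i\leq2<j$ holds throughout $R$. The tuple violates this clause, so it belongs to the label.
\end{proof}

In the correct branch, recording which regions contain the optimal values gives a Boolean solution within both budgets. The converse is the next lemma.

\begin{lemma}\label{lem:decode}
Every Boolean assignment satisfying the crisp constraints yields an assignment into $\D$ that gives the terminals the guessed types and satisfies every constraint whose soft Boolean constraint holds.
\end{lemma}
\begin{proof}
Assume first that $\D$ is not lexicographic. The Boolean variables of a port in an ordered sort determine its \emph{position}, which is a terminal value or a gap between such values. In a symmetric sort, the position is $t$ if the variable of $\{t\}$ is true, and is one common gap otherwise. A port is \emph{exact} if its sort is tied, its position is a terminal value $t$ of that sort, and, if the sort is flagged, the variable of $\{t\}$ is true.

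Exact ports receive the value $t$. For each position reserve an interval of values, called its \emph{band}. The bands are disjoint, follow the order of the positions, and avoid terminal values. The band of $t$ lies just above $t$. Place all inexact ports in the bands of their positions, ordering each band as $\gamma$ does.

Consider two ports of a constraint all of whose clauses hold. We check the comparison that its relation imposes on them. Note that $\gamma$ satisfies this comparison.
\begin{itemize}
\item For $p<q$, the clauses make the positions weakly increasing and exclude a common terminal position. If the ports share a gap, $\gamma$ orders them correctly.
\item For $p\leq q$ in a tied sort, the positions are weakly increasing. The sort is unflagged by (C). So ports with the same position are both exact or both ordered by $\gamma$.
\item For $p=q$, the Boolean variables of the two ports agree, and so do their $\gamma$-values.
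\item For $p\neq q$ in a tied sort, the sort is flagged, and the clauses prevent both ports from being exact at the same value. Inside a band, $\gamma$ separates them.
\end{itemize}
The first case also shows that $x^-<x^+$ for every variable. Values coincide only in tied sorts, so the assignment is admissible. The terminals keep their types. Finally, (B) turns the pairwise comparisons into membership in the relation.

In the lexicographic frame, first decode the class ports by this rule. Inside a class that lies in a band, copy the order of $\gamma$. Inside a terminal class, decode the point ports by the same rule, using the lexicographic order of $\gamma$ for the bands.

Let $r$ be the projection of a constraint onto two variables. The argument above shows that their classes compare correctly. This suffices unless both lie in one terminal class. In that case $r$ contains a pair from one class, and (D) has two consequences. First, the lexicographic comparison of the two $\gamma$-values is allowed by $r$ inside a class. Second, if $r$ imposes $<$, $\leq$ or $=$ inside a class, it imposes the same comparison lexicographically. If the class sort is flagged, such an $r$ also forces a common class, by (C). Hence the clauses used in the four cases hold for the point regions, and the same argument applies.
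\end{proof}

Theorem~\ref{thm:boolean} and Lemmas~\ref{lem:2k2} and~\ref{lem:decode} prove the positive part of Theorem~\ref{thm:criterion}.

\section{W[1]-hardness of the Remaining Languages}\label{sec:hard}

We reduce from the following problem: given $q$ variables over $\{0,\dots,n\}$ and $O(q^2)$ constraints of the form $w=f(v)$, decide satisfiability. It is W[1]-hard in $q$. To encode \textsc{Multicolored Clique}, choose a vertex for each colour and an edge for each pair of colours, and let the functions map edges to their ends.

We call $\Gamma$ \emph{hard} if there is a reduction with the following guarantee. A yes-instance yields an assignment that breaks $O(q^2)$ constraints of total weight at most $W$. For a no-instance, every assignment has weight above $W$. All our weights will be polynomially bounded.

\paragraph*{Anchors}
The next proposition is proved in Section~\ref{sec:anchor}. We write $G_C$ for the pointwise stabilizer of $C$.

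\begin{proposition}\label{prop:anchor}
Either \csp{\Gamma} is NP-hard, or there are a finite set $C\subseteq\D$ and a set $\D'\subseteq\D\setminus C$ containing a copy of every configuration such that:
\begin{enumerate}[(i)]
\item pairs from $\D'$ of the same type lie in the same $G_C$-orbit;
\item every element of $G_C$ preserves the type of every pair from $\D'$.
\end{enumerate}
\end{proposition}

In the first case our problem is NP-hard for $k=0$, so assume the second. We may then use types as crisp constraints. To eliminate them, add variables for $C$ and impose the formula for its orbit. Replace each type constraint on $(x,y)$ by the formula for the orbit of $(C,x_0,y_0)$, where $(x_0,y_0)$ is a pair of that type in $\D'$. An assignment to the old instance can be moved into $\D'$. An assignment to the new instance can be moved by $G$ so that the added variables take the values $C$, and then (ii) applies.

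Consequently all definable relations are available as crisp constraints. So is any fixed finite set of \emph{constants}, obtained by imposing types on new variables. In the assignments constructed below, values of untied sorts are meant up to a tiny perturbation that keeps distinct elements apart.

\begin{lemma}\label{lem:soft}
Each definable binary relation $r$ has a gadget, with soft constraints from $\Gamma$, whose minimum number $\nu(x,y)$ of broken constraints is finite and vanishes exactly on $r$. On distinct elements, $\nu$ depends only on the type. Moreover, the comparisons $<$ in an ordered sort and $=$ in a tied sort may be used as soft constraints.
\end{lemma}
\begin{proof}
In a definition of $r$, replace each type constraint by its orbit formula over a private copy of $C$. Impose the types within that copy crisply. By homogeneity, the result still defines $r$. Making all its $\Gamma$-constraints soft gives $\nu$.

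For $p<q$, apply the gadget to new ports $p',q'$ and require $p<p'$ and $q'<q$ crisply. The cost is zero if $p<q$ and a fixed positive constant otherwise. For $p=q$, attach $p',q'$ by crisp equalities and add a second copy with the arguments exchanged. Point ports are kept in a fixed class throughout. Rescaling the weights absorbs the constants.
\end{proof}

\paragraph*{Choice gadgets}
A \emph{test} on a port $p$ has one of the following forms, where $c$ is a constant. A point port is always tested inside the class of $c$.
\begin{enumerate}[(T1)]
\item $p<c$ or $p>c$, in an ordered sort.
\item $p\leq c$ or $p\geq c$, in a sort where $\leq$ is definable.
\item $p\neq c$, in a flagged sort.
\item $p=c$, in a tied sort. This test comes with an \emph{idle value} $c'\neq c$.
\end{enumerate}
A tuple \emph{realizes} a set $S$ of tests if it passes them and takes the idle value at every test of form (T4) outside $S$.

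A \emph{selector} for a test is a path of ports $c=v_0,v_1,\dots,v_n,v_{n+1}=c'$, whose ends are constants. For $j=0,\dots,n$, a soft \emph{link} $j$ joins $v_j$ and $v_{j+1}$. A port $p$ can be \emph{attached at index $a$} by a crisp constraint.
\begin{itemize}
\item For $p<c$, the links are $v_j>v_{j+1}$, the constant $c'$ is large, and the attachment is $p<v_a$.
\item For $p\leq c$, the links are equalities, $c'$ is large, and the attachment is $p\leq v_a$.
\item For $p\neq c$, the links are equalities, $c'$ is a fresh value, and the attachment is $p\neq v_a$.
\item For $p=c$, the links are equalities, $c'$ is the idle value, and the attachment is $p=v_a$.
\end{itemize}
The tests $p>c$ and $p\geq c$ are symmetric to the first two.

Some link must be broken. If link $j$ is the only one, the test is enforced, or \emph{on}, at all indices $a\leq j$. We call it \emph{off} at the other indices. Conversely, fix any finite set of values in advance. We can break only link $j$ and allow each attached port to take any of these values that passes the test when it is on. When the test is off, the port may take any of these values, except that (T4) requires the idle value. Index $0$ is always on, and index $n+1$ is always off.

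\paragraph*{Coordination gadgets}

\begin{lemma}\label{lem:clause}
Let $R$ be definable with constants, and consider three tests on its ports. If no tuple of $R$ passes all three and every proper subset is realized in $R$, then $\Gamma$ is hard.
\end{lemma}
\begin{proof}
Attach a fresh crisp copy of $R$ to one selector for each test, at indices $a_1,a_2,a_3$. This forbids exactly the choices of broken links with $j_1\geq a_1$, $j_2\geq a_2$ and $j_3\geq a_3$. Using index $0$ gives the analogous constraint on two selectors.

For each source variable $v$, create six selectors, two for each test. Denote their broken links by $j_i^+$ and $j_i^-$ for $i=1,2,3$. For all $i\neq i'$ and $1\leq a\leq n$, forbid $j_i^+\geq a\wedge j_{i'}^-\geq n+1-a$. Then $j_i^++j_{i'}^-\leq n$, so the six numbers sum to at most $3n$. Equality holds exactly when all $j_i^+$ equal some value $v$ and all $j_i^-$ equal $n-v$.

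Give link $j$ weight $M-j$, where $M>(6q+1)n$, and put $W=6qM-3qn$. An assignment within this budget breaks exactly one link per selector and attains equality for every variable. Each of the three tests can therefore be switched on by any condition $v\geq a$ or $v\leq a$. To express $w=f(v)$, forbid
\[
v\geq a\ \wedge\ v\leq a\ \wedge\ w>f(a)
\qquad\text{and}\qquad
v\geq a\ \wedge\ v\leq a\ \wedge\ w<f(a)
\]
for every $a$. The assignments within budget now correspond to solutions of the source instance.
\end{proof}

\begin{lemma}\label{lem:paired}
Consider a gadget whose soft constraints have unit weight, tests $T_1,\dots,T_4$ on its ports, and an integer $c\geq1$. Suppose that:
\begin{itemize}
\item passing $T_1$ and $T_2$ costs at least $c$, and passing $T_3$ and $T_4$ costs at least $1$;
\item all four tests can be passed at cost $c$;
\item each set $\{T_i,T_j\}$ with $i\leq2<j$ can be realized at cost $0$.
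\end{itemize}
Then $\Gamma$ is hard.
\end{lemma}
\begin{proof}
Consider a crisp copy of the gadget with $T_3$ always on and $T_4$ always off. It forbids $T_1$ and $T_2$ to be on together, and it is satisfiable when exactly one of them is on.

A variable of the \emph{first kind} consists of selectors for $T_1$ and $T_2$, with broken links $j^+$ and $j^-$. Crisp copies enforce $j^++j^-\leq n$ as before, and the weights will force equality. Its value is $v=j^+$. Variables of the \emph{second kind} use $T_3$ and $T_4$ in the same way.

For variables $v,w$ of the first kind, two crisp copies express an equivalence $v\geq a\Leftrightarrow w\geq b$. In each copy exactly one of $T_1,T_2$ is on when the equivalence holds. Such equivalences express $w=f(v)$ for every nondecreasing $f$.

Now let $v,w$ be of different kinds, with $v$ of the first kind, and let $\pi$ be a permutation. For every $a$, add a soft copy of the gadget whose four tests are switched on by
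\[
v\geq a,\qquad v\leq a,\qquad w\geq\pi(a),\qquad w\leq\pi(a).
\]
The copy with $a=v$ costs at least $c$. If $w\neq\pi(v)$, another copy also has positive cost. If $w=\pi(v)$, total cost $c$ is attainable.

Every function is a permutation followed by a nondecreasing function. So each source constraint can be expressed by two permutation constraints, passing through a variable of the second kind, and one nondecreasing constraint.

Suppose that we use $s$ variables and $m$ permutation constraints. Give link $j$ weight $M-Nj$, where $N>cm$ and $M>(2s+1)Nn+cm$, and put $W=2sM-sNn+cm$. This budget forces one broken link per selector, then $j^++j^-=n$ for every variable, and finally all permutation constraints.
\end{proof}

\paragraph*{Necessity of the conditions}

\begin{lemma}\label{lem:equality}
If (A) fails, then $\Gamma$ is hard.
\end{lemma}
\begin{proof}
Say the right sort is untied, and let $\nu$ be the gadget for equality from Lemma~\ref{lem:soft}. Let $c\geq1$ be its minimum over pairs with different left endpoints, attained at $(x,y)$. The right endpoints of this pair differ too. Choose $a$ strictly between the left endpoints and $b>a$ strictly between the right endpoints.

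Let $T_1,T_2$ put the left endpoints on their respective sides of $a$. If the left sort is symmetric, let $a$ be the left endpoint of $x$ and use the tests $x^-=a$ and $y^-\neq a$ instead. Let $T_3,T_4$ put the right endpoints on their respective sides of $b$. Each set $\{T_i,T_j\}$ with $i\leq2<j$ is realized by a pair of equal intervals, so Lemma~\ref{lem:paired} applies.
\end{proof}

\begin{lemma}\label{lem:decomp}
If (A) holds and some definable relation is not decomposable, then $\Gamma$ is hard. In particular, this happens if (B), (C) or (D) fails.
\end{lemma}
\begin{proof}
Take a consistent assignment $A$ to a port set $P$ that does not extend to a tuple of the relation $R$. Minimize $|P|$, then the number of point ports, and then the number of pairs of coinciding ports. Here a class port coincides with every port in its class. Clearly $|P|\geq3$. For each $p\in P$, minimality gives a tuple $A^p\in R$ that agrees with $A$ on $P\setminus\{p\}$. If $p$ is a point port, we can also require $A^p$ to keep its class.

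Call $p$ \emph{crowded} if another port has the same value, counting all ports in the class when $p$ is a class port. Otherwise call $p$ \emph{lonely}. Let $c_p$ be its value in $A$. For crowded $p$, choose a new value $c'_p$ very close to $c_p$, on the side where $A^p$ places $p$, using a different distance for each port. Moving any nonempty set of crowded ports to these values preserves consistency, since each changed comparison is witnessed by $A^p$ for one of the moved ports. It also reduces the number of coincidences. Hence every such \emph{shifted} assignment extends to $R$.

Choose three ports of $P$. Pin all others crisply to their values, or to tiny neighbourhoods in untied sorts, and pin the classes of all point ports. Give each chosen port $p$ a test as follows.
\begin{itemize}
\item If $p$ is crowded, use $p=c_p$ with idle value $c'_p$.
\item Let $p$ be lonely in an ordered sort, and say $A^p$ moves it upwards. Require $p>c_p-\varepsilon$ crisply, and use the test $p<c_p+\varepsilon$.
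\item Let $p$ be lonely in a symmetric sort. Then $A^p$ merges it with another port, whose value we call $c$, since otherwise a permutation would turn $A^p$ into $A$. In particular, the sort is tied. Use the test $p\neq c$. Require crisply that $p$ avoids the other values of $A$ and differs from the other chosen ports of its sort that have tests of form (T3).
\end{itemize}

One adjustment is needed. Join two chosen lonely ports of a symmetric sort if merging them yields an assignment that extends to $R$. If this graph has an edge, let $z$ be a vertex of maximum degree. For each neighbour $p$ of $z$, take $A^p$ to be the merge with $z$. Give $z$ the test $z=c_z$ with a fresh idle value, in place of its test above. The graph has at most three vertices, so a vertex not adjacent to $z$ is isolated. Thus no $A^p$ that we use merges two ports with tests of form (T3).

A tuple passing all three tests has the order type of $A$ on $P$, up to symmetric sorts, so it is not in $R$. Suppose that some test is off. If a crowded port is off, use a shifted assignment. Otherwise, if a lonely port $p\neq z$ is off, use $A^p$. If only $z$ is off, use $A^p$ for a neighbour $p$ of $z$. Whenever $z$ is off, also rename the value $c_z$ to its idle value, which symmetry permits. These tuples realize all proper subsets of the tests, and Lemma~\ref{lem:clause} applies.

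If (C) fails, consider $\exists a\,(x\leq a\leq y\wedge a\neq z)$ in the offending sort. The assignment $x=y=z$ is consistent but does not extend.

If (D) fails, there are definable relations $r,r'$ that both contain $\ll$ and a pair from one class, such that $r$ omits $\prec$ and $r'$ omits $\succ$. Consider
\[
[x]=[y]\ \wedge\ r'(x,z)\ \wedge\ r(y,z)
\]
on the point ports of $x,y$ and the class port of $z$. If $[z]=[x]$, then $x\preceq z\preceq y$. If $x\ll z$, then $x\succ y$ is possible. So an assignment with $x\succ y$ and $[z]=[x]$ is consistent but does not extend.
\end{proof}

\begin{lemma}\label{lem:crossing}
If (A)--(D) hold and some $R\in\Gamma$ has a crossing, then $\Gamma$ is hard.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:paired} to one soft $R$-constraint, with $c=1$. Assume first that $\D$ is not lexicographic. Let $\ell_1,\ell_2$ concern the ports $p,q$, and let $\ell_3,\ell_4$ concern $p',q'$. Write $U(p)$ for the set of values allowed by the literal on $p$, and similarly for the other three. Within each pair, the ports belong to different arguments and $R$ imposes a nontrivial comparison on them. A \emph{cross pair} consists of $w\in\{p,q\}$ and $u\in\{p',q'\}$. We write $u\leq_R w$ if $u\leq w$ holds throughout $R$, and similarly $=_R$ and $<_R$.

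\emph{Case 1: $R$ allows $w<u$ for all four cross pairs, or $w>u$ for all four.}
Place the two pairs in two small disjoint intervals, in that order. Give the first pair the following tests, with $a$ in its interval, and treat the second pair likewise.
\begin{itemize}
\item If $p\leq_R q$ in an ordered sort, use $p>a$ and $q<a$.
\item If $R$ imposes $\neq$, use $p=a$ and $q=a$.
\item If $R$ imposes $=$ in a symmetric sort, use $p=a$ and $q\neq a$.
\end{itemize}
Idle values also lie in the interval. Either test of a pair can be realized alone while respecting its comparison, and all cross comparisons hold. By (B), the four required tuples of $R$ exist. All four tests can also be passed by some tuple.

\emph{Case 2: $w=_R u$ for a cross pair, possibly because they are the same port.}
The four tuples of $R$ in the crossing place their common value in $U(w)\cap U(u)$, in each of the two differences, and outside both sets. This is impossible for sets that are, up to complement, nested or disjoint.

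\emph{Case 3: neither case applies.}
The sorts involved are now ordered. Up to exchanging its ports, each pair is of one of three kinds, for some \emph{location} $a$:
\begin{enumerate}[(1)]
\item $p\leq_R q$, $U(p)\subseteq[a,\infty)$ and $U(q)\subseteq(-\infty,a]$;
\item $R$ imposes $p\neq q$, and $U(p)=U(q)=\{a\}$;
\item $p=_R q$ and $U(p)=\{a\}$.
\end{enumerate}
In each kind, every port $z$ of the pair satisfies $z^\uparrow\leq_R z\leq_R z^\downarrow$ for ports $z^\uparrow,z^\downarrow$ of the pair with $U(z^\uparrow)\subseteq[a,\infty)$ and $U(z^\downarrow)\subseteq(-\infty,a]$.

Let the two locations be $a\leq b$. As Case 1 fails, some cross pair has $u\leq_R w$, and so $u^\uparrow\leq_R w^\downarrow$. A tuple of $R$ satisfies the literals on these two ports. Hence $a=b$, and both ports equal $a$ in that tuple. Since Case 2 fails, their projection is $\leq$. By (C) their sort is unflagged, so both pairs are of kind (1).

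As $a=b$, we can repeat the argument with the pairs exchanged. Thus $R$ has a tuple with $p'=q=a$ and a tuple with $p=q'=a$. All four sets contain $a$, which forces $p<_R q$ and $p'<_R q'$. Use the tests $p\geq a$, $q\leq a$, $p'\geq a$ and $q'\leq a$. Each is implied by its literal, so the tuples of the crossing verify the hypotheses of Lemma~\ref{lem:paired}.

\medskip
Now let $\D$ be lexicographic. Call a pair of literals \emph{coarse} if it stays unsatisfiable in $R$ after both sets are enlarged to unions of classes. Make this enlargement and regard the pair as acting on class ports. The enlarged sets are again regions or their complements.

Otherwise the pair is \emph{fine}. Then some class $K$ meets both sets, $R$ allows the two variables to share a class, and it imposes a nontrivial comparison inside a class. By (D), a fine pair is of kind (1), (2) or (3) for the lexicographic order, with location in $K$. There is one qualification: if the class sort is flagged, $U(q)$ in kind (1) may include other classes. But then $U(p)\subseteq K$, and $R$ forces $[p]=[q]$. In all cases a fine pair has location $K$, and ports $z^\uparrow,z^\downarrow$, at the level of classes.

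Run the preceding argument on classes. Case 1 is unchanged, with a fine pair placed inside a single class. Assume that Case 1 fails.

\emph{The first pair is coarse.}
Case 2 still excludes a cross pair forced into one class, because one of its two sets is a union of classes. Case 3 shows that $\leq$ is definable on classes, both locations equal a class $K$, and we may use the tests $[p]\geq K$ and $[q]\leq K$, where $[p]<_R[q]$. If the second pair is coarse too, we finish as before.

If it is fine, let $u$ be either of its variables. The tuples of the crossing show that $R$ allows $[u]\leq[p]$ and allows $[q]\leq[u]$. It therefore allows $[u]<[q]$ and $[p]<[u]$. Since the class sort is unflagged, it also allows $[u]=[p]$ and $[u]=[q]$. Give the second pair the tests from Case 1 inside $K$. For the first pair use $[p]=K<[q]$ or $[p]<K=[q]$. The four resulting assignments are consistent and extend by (B). Placing all four variables in $K$, we can also pass all the tests.

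\emph{Both pairs are fine.}
Their locations lie in the same class $K$, by the first step of Case 3. If the class sort is symmetric, this holds because some cross pair is forced into one class. Moreover, $R$ allows every cross pair to share a class. A strict order on their classes would contradict the crossing through $u^\uparrow,w^\downarrow$ or $w^\uparrow,u^\downarrow$. A disequality would make the class sort flagged, and would then separate two ports whose sets lie in $K$.

If $R$ allows $w\prec u$ for all cross pairs, or $w\succ u$ for all, apply Case 1 inside $K$. Otherwise (D) gives cross pairs with $u\leq_R w$ and with $w\leq_R u$ lexicographically, and Cases 2 and 3 apply. In the flagged situation, $U(u^\uparrow)\subseteq K$ and $[u^\uparrow]=_R[w^\downarrow]$, so the qualification above is harmless.

We obtain a definable $\leq$ inside classes, and tuples with $p<q=p'<q'$ and with $p'<q'=p<q$. By (D) and (B), each of these patterns also occurs with all four variables in $K$. Sliding them along $K$ realizes the four required sets of the closed tests at $a$. Setting all four variables to $a$ passes every test.
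\end{proof}

Lemmas~\ref{lem:equality}--\ref{lem:crossing} prove the negative part of Theorem~\ref{thm:criterion}, given Proposition~\ref{prop:anchor}.

\section{Anchoring the Frame}\label{sec:anchor}

We now prove Proposition~\ref{prop:anchor}. Write $\bar x\sim\bar y$ for tuples in the same $G$-orbit. Orbits are unions of order types, so $\sim$ extends to an ultrapower $\D^*$ of $\D$. The elements and values of $\D$ are called \emph{standard}.

A \emph{limit map} is a map $g:\D\to\D^*$ with $\bar x\sim g(\bar x)$ for all tuples. It is injective. Suppose that, for each finite subset $C$ of a set $K$, some member of $G_C$ changes the type of a given pair. An ultraproduct of these maps is then a limit map that fixes $K$ and changes that type. We refer to this as compactness.

In a two-dimensional frame, fix a \emph{window}. In the interleaved case it is one closed interval $J$ of values. In the planar case it is the union of two closed intervals, one in each sort. An element is \emph{outer}, \emph{long} or \emph{inner} if zero, one or two of its values lie in the window.

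\paragraph*{Shared values}
In the next lemma, the values of the lexicographic frame are its classes. In the full frame, a permutation of the values acts on intervals viewed as unordered pairs.

\begin{lemma}\label{lem:ties}
Let $x\neq y$ share a value, and let $g$ be a limit map. Then $g(x)$ and $g(y)$ share a value in each of the following cases.
\begin{enumerate}[(a)]
\item $\D$ is lexicographic or planar, or it is full and all permutations of values preserve orbits.
\item $\D$ is interleaved, $g$ fixes all outer elements, and at most one of the values of $x,y$ lies in $J$.
\item $\D$ is interleaved, $g$ fixes all elements that are not inner, $x$ is inner, and $y$ is long.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a sufficiently large configuration, and let $F$ be a member of its orbit with the largest number of values in tied sorts. By Lemma~\ref{lem:frame}(iii), $F$ contains a copy of $(x,y)$. Place $F$ in $\D$ so that this copy becomes $(x,y)$, and call its other values \emph{free}.

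In case (b), put all free values outside $J$. In case (c), put them outside $J$ unless they lie between the endpoints of $x$. In the full frame of case (a), permute them into a single gap between the values of $x,y$.

We choose the free tied values one at a time. We want each to contribute a tied value to $g(F)$ that differs from all earlier contributions and from the values of $g(x),g(y)$. For a free tied value $w$, fix an element $z\in F$ that has it. One of the following applies.
\begin{itemize}
\item The element $z$ is fixed by $g$ in every permitted placement. Then $w$ itself is the contribution.
\item The other value of $z$ belongs to $x$ or $y$. Then $z$ is determined by $w$. By injectivity, $g(z)$ takes unboundedly many values as $w$ varies.
\item The element $z$ ranges over a copy of $\D$, namely a gap between values of $x,y$, or a product of two gaps in a planar frame. By Lemma~\ref{lem:frame}(iii), applied to all these copies using the product Ramsey theorem, we can restrict the placements to a large finite set on which a tied value of $g(z)$ is an injective function of $w$ alone.
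\end{itemize}
In each case we have arbitrarily many choices, so the greedy procedure succeeds. If $g(x)$ and $g(y)$ shared no value, then $g(F)$ would have more tied values than $F$, a contradiction.
\end{proof}

\paragraph*{The line and the lexicographic frame}
Cameron~\cite{cameron} showed that there are five closed groups of permutations of $\Q$ containing $\mathrm{Aut}(\Q,<)$. They are this group, $\mathrm{Sym}(\Q)$, and the groups preserving betweenness, cyclic order and separation. Each of the last three relations is a single orbit of its group and has an NP-hard CSP (see~\cite{bk}). By Lemma~\ref{lem:frame}(ii), this settles the line, with $C=\emptyset$.

In the lexicographic frame, $G$ permutes the classes by Lemma~\ref{lem:ties}(a). Apply Cameron's theorem to the closure of its action on the classes, and to the closure of the action on one class $K$ of its stabilizer. If either is one of the last three groups, the corresponding relation is pp-definable and \csp{\Gamma} is NP-hard. Otherwise each action preserves the order or has closure $\mathrm{Sym}(\Q)$.

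Suppose that the action on $K$ has closure $\mathrm{Sym}(K)$. The members of $G$ supported on $K$ form a closed nontrivial subgroup normalized by this action. That subgroup is all of $\mathrm{Sym}(K)$, so the point sort is symmetric. If the action on classes has closure $\mathrm{Sym}(\Q)$, the class sort is symmetric, because the orders inside classes are either preserved or can be restored. Hence the types are orbits, and $C=\emptyset$ works again.

\paragraph*{Walls}
Let $\D$ be two-dimensional from now on. A \emph{wall} is a pair of configurations in different orbits that differ only by exchanging two adjacent values. In the full frame, one element may have both of these values, in which case the exchange fixes that element.

\begin{lemma}\label{lem:walls}
Unless \csp{\Gamma} is NP-hard, the following hold.
\begin{enumerate}[(a)]
\item Suppose that the right sort is untied. Then some wall exchanges the right endpoint $u$ of an element $x$ with a value $v$, where $v$ belongs to no element with left endpoint $x^-$. Moreover, every element with another left endpoint has a value outside the interval spanned by $x^-,u,v$. The mirror statement holds for an untied left sort.
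\item If $\D$ is interleaved but not full, some wall exchanges a left and a right value.
\item The full frame has a wall, and so does every ordered tied sort of a planar frame.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), process the left values of a configuration in decreasing order. For each, take its elements in decreasing order of right endpoint. Move each right endpoint upwards by exchanges until it lies just below those already moved, sending the first one to the top. Every exchange has the stated form: unprocessed left values are smaller than $x^-$, and the right endpoints of processed elements lie above $u$ and $v$. The final configuration uses only $\rel o$, $\rel s$ and their converses. If none of these exchanges were ever a wall, a set smaller than $B$ would suffice.

For (b), if there were no such wall, we could move all left values below all right values and eliminate $\rel p$.

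For (c), a sort without walls is invariant under all permutations of its values. This settles planar frames. Suppose that the full frame has no wall. By Lemma~\ref{lem:ties}(a), sharing exactly one value is then an orbit, which we call $E$. Languages with this symmetry were studied by Bodirsky and Bodor~\cite{bodor}. We give a direct reduction from \textsc{3-Colouring}.

By Lemma~\ref{lem:frame}(ii) we may use constants. Being $E$-related to three constants that share a value $t$ forces an element to contain $t$. For each vertex $i$, create $x_i$ containing $0$ and $y_i$ containing $1$, and impose $E(y_i,\{2,3\})$ and $E(x_i,y_i)$. The possible values of $x_i$ are exactly $\{0,1\}$, $\{0,2\}$ and $\{0,3\}$. For each edge $ij$, impose $E(x_i,x_j)$.
\end{proof}

\paragraph*{Rigidity in the window}
We analyse limit maps $g$ in two stages.
\begin{itemize}
\item In the \emph{first stage}, $g$ fixes all outer elements and we study long elements. Two values are \emph{close} if no standard value outside the window lies strictly between them.
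\item In the \emph{second stage}, $g$ fixes all outer and long elements and we study inner elements. Two values are \emph{close} if no standard value lies strictly between them.
\end{itemize}

Both stages use the following observation. Suppose that a wall exchanges $u$ and $v$, and that no element has both values. Split it as $\bar x\cup F$, where $\bar x$ contains the elements with value $u$, and $F$ contains those with value $v$. Place $\bar x$ in $\D$. Suppose that $F$ can be placed so that $g$ fixes it, with $v$ on either side of $u$ and as near as the stage allows. Then
\begin{equation}\label{eq:pin}
g(\bar x)\text{ has a value close to }u.
\end{equation}
Otherwise choose placements $F_1,F_2$ for the two sides, so that no value of $g(\bar x)$ lies in the closed interval between the two positions of $v$. Passing from $F_1$ to $F_2$ may also require perturbing some untied values, and we place those away from the values of $g(\bar x)$. Then $(F_1,g(\bar x))$ and $(F_2,g(\bar x))$ have the same order type. Therefore $(F_1,\bar x)\sim(F_2,\bar x)$, contradicting the wall.

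\emph{Step 1: tied values.}
In the first stage, let a long element have a tied value $v$ outside the window. By Lemma~\ref{lem:ties}, its image shares a value with infinitely many outer elements that have value $v$. So the image has value $v$. In the second stage, the same argument with long elements shows that $g$ preserves the tied values of every inner element.

Return to the first stage, and let $a$ be a tied value in the window. The images of the long elements with value $a$ pairwise share a value. If the other sort is untied, they all have one common value $a'$. If it is tied, each image consists of the old outer value and a second value. The second value is not a standard value outside the window, because $g$ is injective and fixes outer elements. So again the images have a common second value $a'$.

\emph{Step 2: untied values stay close to themselves, in both stages.}
Say the right sort is untied, and let $x=[a,w]$ be an element under study. Place the wall of Lemma~\ref{lem:walls}(a) at $x$. Let $\bar x$ consist of $x$ and the other elements with left endpoint $a$, which we call \emph{helpers}. In the first stage, the rest of the wall can be made outer. In the second stage, none of its elements needs to be inner, by the conditions in that lemma. Thus~\eqref{eq:pin} applies.

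If the left sort is untied too, there are no helpers. The wall and its mirror image show that $g(x)$ has values close to both $a$ and $w$, as required. If the left sort is tied and $a$ is outside the window, the helpers can be made outer, and the claim follows from Step 1.

In the remaining case, all relevant elements with left endpoint $a$ have images with a common left endpoint $a'$. Call $w$ \emph{good} if the right endpoint of $g([a,w])$ is close to $w$. In the first stage we consider only $w$ outside the window. With the helpers fixed, $w$ can vary over an open interval. Their images and $a'$ account for only finitely many values, so~\eqref{eq:pin} makes all but finitely many $w$ in that interval good. Hence good values are dense. Since $a'$ lies below the right endpoints of all the images, it is not close to any relevant $w$. Now choose helpers with good right endpoints. Then~\eqref{eq:pin} shows that every $w$ is good.

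\emph{Step 3: in the first stage, $a'$ is close to $a$ for each value $a$ of an ordered tied sort in the window.}
Take a wall from Lemma~\ref{lem:walls}(b) or (c). Place it with $u=a$ and all other values outside the window, and let $\bar x$ consist of the elements with value $a$. By Steps 1 and 2, their other values stay close to themselves. Thus~\eqref{eq:pin} gives the claim.

In the full frame, the wall might contain the element $\{u,v\}$. Step 1 shows that its image is $\{a',v\}$ for either position of $v$, so the proof of~\eqref{eq:pin} still applies. It follows that the full frame also has a wall with no such element. Otherwise we could slide the window value of a long element past any finite set of outer values towards its other endpoint, without leaving its orbit over the outer elements involved. Compactness would then contradict the claim just proved.

\emph{Step 4: in the first stage, $g$ preserves the order of values in the window within ordered sorts, and between the sorts of an interleaved frame.}
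Let $a\neq b$ be window values of long elements. Suppose first that they can play the roles of $u,v$ in a wall where no element has both values. Place that wall with all other values outside the window. If $a$ or $b$ is untied, use its given element as the corresponding element of the wall.

By Steps 1--3, $g$ preserves all comparisons in this configuration, except possibly the one between $a$ and $b$. It cannot reverse this comparison, since the wall separates two orbits. Nor can it merge the two values. For an untied sort, or for different sorts, the frame forbids this. In a planar frame, it would contradict Lemma~\ref{lem:ties}(a) and the symmetry of $\sim$. In the full frame, it would contradict injectivity and Step 1.

This covers all pairs in the full frame and in ordered tied sorts of planar frames. In other interleaved frames it covers a left and a right value, by Lemma~\ref{lem:walls}(b). Two values of the same sort are then compared through a value of the other sort between them. For an untied sort of a planar frame, Lemma~\ref{lem:walls}(a) covers elements whose other endpoints differ, after exchanging their roles if necessary. If the other endpoints coincide, compare through an intermediate element with a different other endpoint.

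\begin{proof}[Proof of Proposition~\ref{prop:anchor}]
Only two-dimensional frames remain. Let $\D'$ be the set of inner elements. Suppose that a limit map fixes all outer elements and changes the type of a pair from $\D'$.

By Steps 1--4, it preserves all types among outer and long elements. For symmetric sorts we use Lemma~\ref{lem:ties}(a) here. Its action on any finite set of such elements can therefore be undone by a map that preserves both orbits and types. By compactness, some limit map fixes all outer and long elements and still changes the type of the pair. This is a map of the second stage. By Steps 1 and 2, it fixes tied values and moves untied values only infinitesimally. So it preserves the type, a contradiction.

By compactness again, some finite set of outer elements protects the type of the given pair. Inner pairs of the same type lie in one orbit over any finite set of outer elements. There are finitely many types, so one finite set $C$ works for all pairs.
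\end{proof}

This completes the proofs of Theorems~\ref{thm:criterion} and~\ref{thm:main}.

\section{Concluding remarks}

We have classified \wmincsp{\Gamma} for all interval constraint languages. Every nontrivial tractable case reduces to bijunctive $2K_2$-free Boolean constraints. Every other case has an NP-hard satisfiability problem or supports one of two coordination gadgets.

The main remaining question is the unweighted classification for interval languages of arbitrary arity. Our selectors are synchronized by weights, so Lemmas~\ref{lem:clause} and~\ref{lem:paired} do not apply to that problem. Section~\ref{sec:anchor} does not use weights, and Proposition~\ref{prop:anchor} remains available. The two classifications need not agree, as they already differ for Boolean languages~\cite{fa3}.

It would also be natural to replace intervals by boxes in higher dimensions. The anchoring argument has a plausible analogue there, but the list of frames grows with the dimension.

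\end{document}
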